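\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}

\begin{document}

\title[Sharp Bogomolov inequalities on cyclic covers]{Sharp Bogomolov inequalities and nef cones of moduli spaces of sheaves on cyclic covers of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
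Let $X$ be a double cover of $\PP^2$ branched along a smooth curve of degree $2d\geq 8$, so that $X$ is simply connected and of general type. We prove an explicit Bogomolov inequality for semistable sheaves of every rank on $X$. Outside a collection of gaps of density at most $6/(d+2)$, the bound is the Dr\'ezet--Le Potier curve and is attained at every rational slope. Inside each gap it is given by a conic and is attained at infinitely many slopes. For $d\geq 5$, we classify the Chern characters of semistable sheaves with first Chern class pulled back from $\PP^2$ and slope outside slightly larger gaps. We obtain such a classification for all slopes on a large class of cyclic covers of abelian surfaces. As an application, we compute boundary nef divisors on moduli spaces of sheaves of arbitrarily large rank on surfaces of general type.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
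\tableofcontents

\section{Introduction}

Let $(X,H)$ be a smooth complex projective surface with an ample divisor. The slope and discriminant of a sheaf of rank $r>0$ are
$$\mu=\frac{H\cdot \ch_1}{rH^2},\qquad \Delta=\frac{\mu^2}{2}-\frac{\ch_2}{rH^2}.$$
Slope semistable sheaves satisfy the Bogomolov inequality $\Delta\geq 0$. Coskun and Huizenga \cite{CH18} showed that the sharp form of this inequality governs the nef cones of moduli spaces of sheaves of large discriminant. When $\Pic(X)=\Z H$ with $H$ effective, they proved that computing the determinantal nef cones is equivalent to computing the least discriminant of a semistable sheaf of each slope and bounded rank. On surfaces of general type they carried this out in rank $2$, for surfaces in $\PP^3$ and for double planes, where the ordinary Bogomolov inequality suffices.

In this paper, we prove sharp Bogomolov inequalities in all ranks for double planes of general type and for cyclic covers of abelian surfaces.

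We first recall the answer for $\PP^2$, due to Dr\'ezet and Le Potier \cite{DLP85}. Put $P(m)=\frac12(m+1)(m+2)$. Let $E_\alpha$ be the exceptional bundle of slope $\alpha$. Its rank $r_\alpha$ is the denominator of $\alpha$, and its discriminant is $\Delta_\alpha=\frac12(1-r_\alpha^{-2})$. Every rational number $\mu$ lies in exactly one of a family of intervals $I_\alpha$ centered at the exceptional slopes (see \S\ref{ssec-plane}). For $\mu\in I_\alpha$ different from $\alpha$, the sharp lower bound for the discriminant is
$$\delta(\mu)=P(-|\mu-\alpha|)-\Delta_\alpha .$$

Fix $d\geq 4$. For each exceptional slope $\alpha$, set
\begin{gather*}
N(k)=P(k)+P(k-d)-1,\qquad y(k)=\frac{k}{r_\alpha^2N(k)},\\
k_\alpha=d-\frac32+\frac12\sqrt{5-\frac{4}{r_\alpha^2}},\qquad y_\alpha=y(k_\alpha).
\end{gather*}
As the real number $k$ runs from $k_\alpha$ to $\infty$, the function $y(k)$ decreases from $y_\alpha$ to $0$. The \emph{gap} at $\alpha$ is the set $\{0<|\mu-\alpha|<y_\alpha\}$. It is contained in $I_\alpha$, and the gaps occupy at most a fraction $6/(d+2)$ of any unit interval. Define $\delta_d=\delta$ outside the gaps, and
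$$\delta_d(\mu)=\delta(\mu)-\frac{P(k-d)-\Delta_\alpha}{r_\alpha^2N(k)}\qquad\text{if } |\mu-\alpha|=y(k),\quad k>k_\alpha .$$
Thus $\delta_d$ leaves the Dr\'ezet--Le Potier curve continuously at the ends of a gap, lies strictly below it in the gap, and tends to $\frac12$ as $\mu\to\alpha$. In the coordinates $(\mu,\ch_2/r)$, its graph over each half of a gap is an arc of a conic.

\begin{theorem}\label{thm-main}
Let $\pi\colon X\to\PP^2$ be the double cover branched along a smooth curve of degree $2d\geq 8$, and let $H=\pi^*\OO(1)$. Every slope semistable sheaf $V$ on $X$ whose slope is not exceptional satisfies
$$\Delta(V)\geq \delta_d(\mu(V)).$$
Equality is attained at every nonexceptional rational slope outside the gaps. It is also attained at the slopes $\alpha+y(k)$ and $-\alpha-y(k)$, for every exceptional slope $\alpha$ and every $k>k_\alpha$ with $\alpha-k\in\Z$.
\end{theorem}

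The part of the theorem concerning slopes outside the gaps holds for cyclic covers of any degree (Proposition \ref{prop-outside}). If the gaps are slightly enlarged, we can determine the Chern characters exactly in each rank.

\begin{theorem}\label{thm-class}
Let $X$ be as in Theorem \ref{thm-main}, with $d\geq5$. Let ${\bf v}$ be a Chern character with rank $r>0$, first Chern class $cH$ and second Chern class $c_2$, where $c,c_2\in\Z$. Suppose $\mu=c/r\in I_\alpha$.
\begin{enumerate}
\item If $|\mu-\alpha|\geq \frac{2}{(d+2)r_\alpha^2}$, then there is a slope semistable sheaf of character ${\bf v}$ if and only if
$$c_2\geq 2\left\lceil r\delta(\mu)+\frac{(r-1)c^2}{2r}\right\rceil .$$
In that case there is a slope stable one.
\item If $\mu=\alpha$, then there is a slope semistable sheaf of character ${\bf v}$ if and only if $\Delta({\bf v})\geq\Delta_\alpha$. There is a Gieseker semistable one if and only if $\Delta({\bf v})=\Delta_\alpha$ or $\Delta({\bf v})\geq\frac12$.
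\end{enumerate}
\end{theorem}

Call a slope \emph{admissible} if it falls under (1) or (2). The excluded intervals again have density at most $6/(d+2)$. Since $|c/r-\alpha|\geq 1/(rr_\alpha)$ when $c/r\neq\alpha$, the theorem covers every slope in ranks $r\leq (d+2)/2$. For a very general branch curve $\Pic(X)=\Z H$ (see \cite[\S7.2]{CH18}), so the hypothesis on $c_1$ is then automatic. We do not determine the least discriminant at the slopes in the gaps other than those listed in Theorem \ref{thm-main}; there we only obtain the lower bound.

Over an abelian surface there are no gaps.

\begin{theorem}\label{thm-abelian}
Let $L$ be an ample line bundle on an abelian surface $Y$, and let $b$ be the positive generator of $L\cdot\NS(Y)\subset\Z$. Let $\pi\colon X\to Y$ be the cyclic cover of degree $n\geq2$ branched along a smooth curve in $|nL|$, polarized by $\pi^*L$. Assume $b\geq 2(n-1)$ and $L^2\geq 4(n-1)$. Let $r>0$, $D\in\NS(Y)$ and $m\in\Z$. There is a slope semistable sheaf on $X$ with rank $r$, $c_1\equiv\pi^*D$ and $\ch_2=m$ if and only if
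$$m\leq n\left\lfloor \frac{D^2}{2r}\right\rfloor .$$
\end{theorem}

When $n=2$ and $Y$ has Picard rank one, the hypotheses exclude only the case $L^2=2$. The double covers in the theorem are surfaces of general type on the Severi line $K_X^2=4\chi(\OO_X)$ (see \cite{BPS16}).

Besides $\PP^2$, the Chern characters of semistable sheaves are known, sometimes only for a generic polarization, on several other surfaces of nonpositive Kodaira dimension. See \cite{CH21} for Hirzebruch surfaces, \cite{Yos01} for abelian and K3 surfaces, and \cite{Nuer} for bielliptic surfaces. In general type, Schmidt and Sung \cite{SS} proved sharp bounds in rank $2$ on very general surfaces in $\PP^3$. Inequalities valid in all ranks have been obtained by restricting to curves and applying Clifford-type theorems \cite{Li19}, \cite{Koseki}, \cite{Xu}. If the Albanese map is finite, the Bogomolov inequality cannot be improved by a function of the slope alone \cite{LR}, \cite{FLZ22}, but this leaves the existence problem in a given rank open. To our knowledge, the results above are the first to determine the sharp bound on whole intervals of slopes on a simply connected surface of general type.

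Let us describe the proofs. We study the Harder--Narasimhan filtration of $\pi_*V$. Direct images under finite maps are a known source of Bogomolov-type estimates (see \cite{LM}, and \cite{LLPZ} for the Frobenius map), and our bound on the Harder--Narasimhan polygon is analogous to the bound by the oper polygon in \cite{JP15}. For a cyclic cover we obtain an exact formula: $\Delta(V)$ is the average discriminant of the factors plus a nonnegative term, which measures how far their slopes are from those that occur for a pullback. This term outweighs the variation of $\delta$ unless the slope is very close to an exceptional one. Inside a gap we use a continuity argument. We consider the lines through the point $\pi^*E_\alpha$ in the $(\mu,\ch_2/r)$-plane, and show that if one of them bounds the semistable sheaves in a range of slopes, then it does so with room to spare. The line can therefore be rotated until it reaches the conic.

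\subsection*{Applications to birational geometry}
Let $M_H({\bf v})$ be the Gieseker moduli space, and let $\lambda\colon{\bf v}^\perp\to N^1(M_H({\bf v}))$ be the Donaldson homomorphism, with the conventions of \cite[\S7]{CH18}.

\begin{corollary}\label{cor-nef}
Let $X$ be a double plane with $d\geq5$ and $\Pic(X)=\Z H$. Let ${\bf v}$ have rank $r\geq 2$ and slope $\mu=c/r$, with $\gcd(r,c)=1$. Let $\mu'$ be the largest rational number less than $\mu$ with denominator at most $r$, and assume that $\mu'$ is admissible. Let $\Delta'$ be the least discriminant of a semistable sheaf \emph{on $\PP^2$} of slope $\mu'$ and rank at most $r$. Put
$$s=\frac{\mu+\mu'}{2}-\frac{d-3}{2}-\frac{\Delta({\bf v})-\Delta'}{\mu-\mu'},$$
and let ${\bf u}\in{\bf v}^\perp$ be the class with rank $-1$ and first Chern class $sH$. If $\Delta({\bf v})\gg0$, then $\lambda({\bf u})$ is nef and not ample.
\end{corollary}

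Together with the Donaldson--Uhlenbeck--Yau class, this divisor spans the determinantal part of the nef cone.

\subsection*{Organization of the paper}
In \S\ref{sec-prelim}, we fix notation and collect facts about cyclic covers and sheaves on $\PP^2$. In \S\ref{sec-direct}, we prove the formula for the discriminant and deduce Theorem \ref{thm-abelian}. In \S\ref{sec-outside}, we treat slopes outside the gaps and prove Theorem \ref{thm-class}. In \S\ref{sec-gaps}, we treat the gaps and finish the proof of Theorem \ref{thm-main}. In \S\ref{sec-examples}, we prove Corollary \ref{cor-nef} and give examples.

\section{Preliminaries}\label{sec-prelim}

\subsection{Basic definitions}
Our reference for stability is \cite{HL10}. From now on, \emph{(semi)stable} means torsion-free and slope (semi)stable, unless Gieseker stability is specified. Harder--Narasimhan filtrations are taken with respect to the slope. The \emph{slopes of} a torsion-free sheaf are the slopes of its Harder--Narasimhan factors.

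For a coherent sheaf $F$ on a polarized surface $(X,H)$, put
$$c(F)=\frac{H\cdot\ch_1(F)}{H^2},\qquad [F]=r(F)+c(F)\,t+\frac{\ch_2(F)}{H^2}\,t^2\in\R[t]/(t^3).$$
The class $[F]$ is additive in exact sequences. In positive rank,
\begin{equation}\label{eq-class}
[F]=r(F)\,e^{\mu(F)t}\,(1-\Delta(F)t^2).
\end{equation}
An \emph{elementary modification} of a torsion-free sheaf is the kernel of a surjection onto the structure sheaf of a point. It preserves (semi)stability, rank and $c_1$, and increases $c_2$ by one. The dual of a semistable sheaf $F$ is semistable, and $\Delta(F^*)=\Delta(F^{**})\leq\Delta(F)$.

\subsection{Cyclic covers}\label{ssec-covers}
Let $(Y,A)$ be a smooth polarized surface and let $L=A^{\otimes d}$ with $d\geq1$. Let $\pi\colon X\to Y$ be the cyclic cover of degree $n\geq2$ branched along a smooth curve in $|nL|$, so that $\pi_*\OO_X=\bigoplus_{a=0}^{n-1}L^{-a}$. We polarize $X$ by $H=\pi^*A$. Then $[\pi^*G]=[G]$, so pullback preserves $\mu$ and $\Delta$.

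Pullback also preserves semistability and polystability \cite[Lemmas 3.2.2 and 3.2.3]{HL10}. If $G$ is a stable bundle, then
$$\Hom(\pi^*G,\pi^*G)=\bigoplus_{a=0}^{n-1}\Hom(G,G\otimes L^{-a})=\C,$$
so $\pi^*G$ is stable. Passing to double duals gives the same conclusion for stable sheaves.

\begin{lemma}\label{lem-filtration}
Let $V$ be a semistable sheaf on $X$. Then $\pi^*\pi_*V$ has a filtration with semistable factors $V_0,\dots,V_{n-1}$ such that $[V_a]=[V]e^{-adt}$. The factor $V_0$ is the quotient $\pi^*\pi_*V\to V$ given by adjunction. In particular,
\begin{equation}\label{eq-push}
[\pi_*V]=[V]\sum_{a=0}^{n-1}e^{-adt}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_1,p_2$ be the projections of $X\times_YX$, and let $w_1,w_2$ be the two tautological sections of the pullback of $L$. The fiber product is defined over either factor by $\prod_{i=0}^{n-1}(w_1-\zeta^iw_2)=0$, where $\zeta$ is a primitive $n$th root of unity. The partial products $\prod_{i<a}(w_1-\zeta^iw_2)$ generate a decreasing sequence of ideals. The $a$th successive quotient is the pullback of $L^{-a}$ to the graph of a covering transformation, and for $a=0$ this graph is the diagonal. These quotients are flat over $X$ via $p_1$, so we may tensor the filtration with $p_1^*V$. Now apply $p_{2*}$ and use $\pi^*\pi_*V=p_{2*}p_1^*V$. The $a$th factor is a Galois conjugate of $V$ tensored with $\pi^*L^{-a}$.
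\end{proof}

\subsection{Sheaves on the plane}\label{ssec-plane}
We refer to \cite{DLP85} and \cite{LP97}. Exceptional bundles are stable, and the set of exceptional slopes is invariant under $\alpha\mapsto-\alpha$ and $\alpha\mapsto\alpha+1$. Let $x_\alpha$ be the smaller root of $x(3-x)=r_\alpha^{-2}$, so that
\begin{equation}\label{eq-xalpha}
\frac{1}{3r_\alpha^2}<x_\alpha<\frac{1}{2r_\alpha^2}.
\end{equation}
The intervals $I_\alpha=(\alpha-x_\alpha,\alpha+x_\alpha)$ are disjoint and cover the rational numbers \cite{Dre87}. If a Chern character on $\PP^2$ has positive rank, integral Chern classes, nonexceptional slope $\mu$ and $\Delta\geq\delta(\mu)$, then it is the character of a slope stable sheaf (this is the existence theorem of \cite{DLP85} together with \cite[Corollaire 4.12]{DLP85}).

For any exceptional slope $\alpha$ and any semistable sheaf $G$ on $\PP^2$, with $z=|\mu(G)-\alpha|$, we have
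\begin{equation}\label{eq-DLP}
\Delta(G)\geq P(-z)-\Delta_\alpha\quad\text{if }0<z<3,\qquad\quad \Delta(G)\geq\Delta_\alpha\quad\text{if }z=0.
\end{equation}
Indeed, if $0<z<3$, stability and Serre duality give $\chi(G,E_\alpha)\leq0$ when $\mu(G)>\alpha$ and $\chi(E_\alpha,G)\leq0$ when $\mu(G)<\alpha$. If $z=0$, each stable factor $G'$ of $G$ has rank at least $r_\alpha$ and satisfies $\chi(G',G')\leq1$. In both cases \eqref{eq-DLP} follows from Riemann--Roch.

\subsection{The gaps}
Let $d\geq4$ and fix $\alpha$. The number $k_\alpha$ is the larger root of $P(k-d)=\Delta_\alpha$, and $k_\alpha\geq d-1$. Since
$$\frac{N(k)}{k}=k-(d-3)+\frac{(d-1)(d-2)}{2k},$$
the function $y(k)$ is strictly decreasing for $k\geq d-1$. Put
$$\tau(k)=k+\frac{2\Delta_\alpha}{k},\qquad \tau_\alpha=\tau(k_\alpha).$$
The function $\tau$ is strictly increasing for $k\geq1$. From $\frac12k(\tau(k)+3)=P(k)-1+\Delta_\alpha$ we obtain
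\begin{equation}\label{eq-defect}
\frac1{r_\alpha^2}-\frac{\tau(k)+3}{2}\,y(k)=\frac{P(k-d)-\Delta_\alpha}{r_\alpha^2N(k)}.
\end{equation}
For $0\leq x<x_\alpha$ we have
\begin{equation}\label{eq-delta}
\delta(\alpha\pm x)=\Delta_\alpha+\frac1{r_\alpha^2}-\frac{3x}{2}+\frac{x^2}{2}.
\end{equation}

\begin{lemma}\label{lem-numerics}
We have
$$y_\alpha=\frac{2}{(\tau_\alpha+3)r_\alpha^2}\leq\frac{2}{(d+2)r_\alpha^2}<\frac{6x_\alpha}{d+2}\qquad\text{and}\qquad \tau_\alpha+2y_\alpha\leq d.$$
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq-defect} at $k=k_\alpha$, the bound $\tau_\alpha\geq d-1$, and \eqref{eq-xalpha}. If $r_\alpha=1$, then $\tau_\alpha=d-1$ and $y_\alpha\leq\frac13$, which gives the second assertion. If $r_\alpha\geq2$, then $k_\alpha\geq\frac72$, and
$$\frac{2\Delta_\alpha}{k_\alpha}+2y_\alpha\leq\frac27\Big(1-\frac1{r_\alpha^2}\Big)+\frac{2}{3r_\alpha^2}\leq\frac8{21}<\frac{3-\sqrt5}{2}<d-k_\alpha. \qedhere$$
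\end{proof}

Since the $I_\alpha$ are disjoint, the lemma proves the density estimates in the introduction. By \eqref{eq-defect} and \eqref{eq-delta},
\begin{equation}\label{eq-deltad}
\delta_d(\alpha\pm x)=\Delta_\alpha+\frac{\tau(k)x}{2}+\frac{x^2}{2}\qquad\text{for }x=y(k),\ k\geq k_\alpha .
\end{equation}

\section{The direct image of a semistable sheaf}\label{sec-direct}

\subsection{A formula for the discriminant}
Keep the notation of \S\ref{ssec-covers}. Let $V$ be a semistable sheaf on $X$ of rank $r$ and slope $\mu$. Let $G_1,G_2,\dots$ be the Harder--Narasimhan factors of the torsion-free sheaf $\pi_*V$. Write $r_j$ for the rank of $G_j$ and $\mu-s_j$ for its slope, so that $s_1<s_2<\cdots$ and $\sum r_j=nr$. Let $\sigma_j\in[0,d/2]$ be the distance from $s_j$ to $d\Z$. With $z_+=\max(z,0)$, define
$$g(z)=r\sum_{a=0}^{n-1}(z-ad)_+-\sum_jr_j(z-s_j)_+\qquad(z\in\R).$$

\begin{proposition}\label{prop-formula}
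The function $g$ is nonnegative and compactly supported, and
\begin{equation}\label{eq-exact}
nr\,\Delta(V)=\sum_jr_j\Delta(G_j)+\int_\R g(z)\,dz .
\end{equation}
Consequently,
\begin{equation}\label{eq-average}
nr\,\Delta(V)\geq\sum_jr_jw_j,\qquad\text{where}\quad w_j=\Delta(G_j)+\frac{\sigma_j(d-\sigma_j)}{2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F_z\subset\pi_*V$ be the step of the filtration whose factors are the $G_j$ with $s_j<z$. Then
$$\sum_jr_j(z-s_j)_+=c(F_z)-(\mu-z)r(F_z).$$
Lemma \ref{lem-filtration} induces a filtration of $\pi^*F_z$ with factors $T_a\subset V_a$. Since $V_a$ is semistable of rank $r$ and slope $\mu-ad$, we have $c(T_a)-(\mu-z)r(T_a)\leq r(z-ad)_+$. Summing over $a$ gives $g(z)\geq0$.

Multiply \eqref{eq-push} by $e^{-\mu t}$ and use \eqref{eq-class}. The coefficients of $t$ and $t^2$ give
$$\sum_jr_js_j=r\sum_aad,\qquad \sum_jr_j\Big(\frac{s_j^2}{2}-\Delta(G_j)\Big)=r\sum_a\Big(\frac{(ad)^2}{2}-\Delta(V)\Big).$$
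The first identity shows that $g$ has compact support and that
$$\int_\R g=\frac r2\sum_a(ad)^2-\frac12\sum_jr_js_j^2.$$
The second identity now gives \eqref{eq-exact}.

On each interval $[ad,(a+1)d]$ with $a\in\Z$, the function $g$ is concave and piecewise linear, and its derivative drops by $r_j$ at each $s_j$ in the interior. Its integral over this interval is therefore
$$\frac d2\big(g(ad)+g((a+1)d)\big)+\sum_{ad<s_j<(a+1)d}r_j\frac{\sigma_j(d-\sigma_j)}{2}.$$
Since $g\geq0$, inequality \eqref{eq-average} follows.
\end{proof}

The next lemma says that either $V$ is a pullback away from finitely many points, or the integral is bounded below independently of the rank.

\begin{lemma}\label{lem-dichotomy}
\leavevmode
\begin{enumerate}
\item If $g=0$, then $V^{**}\cong\pi^*G$ for a semistable bundle $G$ on $Y$.
\item Let $\gamma>0$ be such that $c(V)\in\gamma\Z$ and $c(F)\in\gamma\Z$ for all sheaves $F$ on $Y$. If $g\neq0$, then $\int_\R g\geq\frac d2\min(\gamma,\frac d2)$.
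\end{enumerate}
\end{lemma}

\begin{proof}
If $g=0$, then $G_1\subset\pi_*V$ has rank $r$ and slope $\mu$. The image of $\pi^*G_1\to V$ has slopes at most $\mu$. By Lemma \ref{lem-filtration}, the kernel has slopes at most $\mu-d$. Since $\pi^*G_1$ has slope $\mu$, the kernel is zero. The cokernel then has $r=c=0$, so it has finite length. Take $G=G_1^{**}$.

Suppose $g\neq0$. On each of $(-\infty,0]$ and $[(n-1)d,\infty)$ the function $g$ is concave, nonnegative and compactly supported, hence zero. By concavity, $g$ is therefore positive at the midpoint $z_0$ of some interval $[ad,(a+1)d]$ with $0\leq a\leq n-2$, and $\int g\geq\frac d2g(z_0)$. On this interval $g$ is bounded above by the affine function
$$\ell(z)=r\sum_{i=0}^a(z-id)-c(F_{z_0})+(\mu-z)r(F_{z_0}),$$
and $\ell(z_0)=g(z_0)$. The derivative of $\ell$ is the integer $(a+1)r-r(F_{z_0})$. If it is nonzero, then $\ell(z_0)\geq d/2$, because $\ell$ is nonnegative at both endpoints. If it is zero, then
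$$\ell(z_0)=(a+1)c(V)-r\binom{a+1}{2}c(L)-c(F_{z_0})$$
is a positive element of $\gamma\Z$.
\end{proof}

\subsection{Covers of abelian surfaces}

\begin{proof}[Proof of Theorem \ref{thm-abelian}]
The Mukai vector $(r,D,\lfloor D^2/2r\rfloor)$ on $Y$ has nonnegative square. For a generic polarization, every primitive Mukai vector with positive rank and nonnegative square is the class of a Gieseker stable sheaf (\cite{Muk78} for square zero and \cite{Yos01} for positive square). If the polarization lies in a chamber whose closure contains $L$, such a sheaf is slope semistable for $L$. Taking direct sums, we obtain a semistable sheaf on $(Y,L)$ with the above Mukai vector. Its pullback and the successive elementary modifications of the pullback realize all $m\leq n\lfloor D^2/2r\rfloor$.

Conversely, suppose $V$ is semistable with $m\geq n\lfloor D^2/2r\rfloor+1$. Apply Proposition \ref{prop-formula} with $A=L$ and $d=1$. For $\nu\in\NS(Y)_\R$ put
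$$\|\nu\|^2=\frac{(L\cdot\nu)^2}{L^2}-\nu^2.$$
This quadratic form is positive semidefinite by the Hodge index theorem. The Bogomolov inequality $c_1^2\geq2r\ch_2$ for $G_j$ says that $2L^2\Delta(G_j)\geq\|c_1(G_j)/r_j\|^2$. Since $c_1(\pi_*V)\equiv nD$ modulo $L$, convexity gives
$$L^2\sum_jr_j\Delta(G_j)\geq\frac{n\|D\|^2}{2r}.$$
On the other hand, $L^2\,nr\Delta(V)=n(\|D\|^2+D^2)/2r-m$. Hence \eqref{eq-exact} yields
$$L^2\int_\R g\leq\frac{nD^2}{2r}-m<n-1.$$
If $g\neq0$, then Lemma \ref{lem-dichotomy}(2) with $\gamma=b/L^2$ gives $L^2\int g\geq\min(b/2,L^2/4)\geq n-1$. Thus $g=0$, and $V^{**}=\pi^*G$ with $G$ semistable and $c_1(G)\equiv D$. The intersection form on $Y$ is even, so $\ch_2(G)$ is an integer. It is at most $D^2/2r$ by the Bogomolov inequality. Therefore $m\leq n\ch_2(G)\leq n\lfloor D^2/2r\rfloor$, a contradiction.
\end{proof}

\section{Slopes outside the gaps}\label{sec-outside}

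In this section $(Y,A)=(\PP^2,\OO(1))$ and $d\geq4$. We keep the notation of Proposition \ref{prop-formula}. Let $G_j'$ be the twist of $G_j$ by $\OO(ad)$, where $ad$ is a multiple of $d$ closest to $s_j$; in case of a tie, take the smaller one. Then $\Delta(G_j')=\Delta(G_j)$ and $|\mu(G_j')-\mu|=\sigma_j$.

\subsection{Lower bounds}
In this subsection the degree $n$ is arbitrary. We start with a rough estimate.

\begin{lemma}\label{lem-rough}
For every semistable sheaf $V$ on $X$ and every exceptional slope $\alpha$, we have $\Delta(V)\geq\Delta_\alpha-\frac32|\mu(V)-\alpha|$.
\end{lemma}

\begin{proof}
The same inequality holds on $\PP^2$, by \eqref{eq-DLP} and the Bogomolov inequality. If $\sigma_j\leq1$, then $d-\sigma_j\geq3$, and applying it to $G_j'$ gives $w_j\geq\Delta_\alpha-\frac32|\mu-\alpha|$. If $\sigma_j\geq1$, then $w_j\geq(d-1)/2>\Delta_\alpha$. Now use \eqref{eq-average}.
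\end{proof}

\begin{lemma}\label{lem-surplus}
Suppose $\mu\in I_\alpha$, and put $x=|\mu-\alpha|$.
\begin{enumerate}
\item If $\mu(G_j')\neq\alpha$, then $w_j\geq\delta(\mu)+\min(1,\frac{d-3}2)\,\sigma_j$. Here we allow $x=0$, with $\delta(\alpha)=1-\Delta_\alpha$.
\item If $\mu(G_j')=\alpha$, then $\sigma_j=x$ and $w_j\geq\Delta_\alpha+\frac12x(d-x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is immediate from \eqref{eq-DLP}. For (1), write $\sigma=\sigma_j$ and $z=|\mu(G_j')-\alpha|$. First suppose $\sigma\leq\frac52$. Then $0<z<3$, and $z$ is one of $x+\sigma$, $\sigma-x$ and $x-\sigma$. In these three cases the quantity
$$P(-z)-P(-x)+\tfrac12\sigma(3-\sigma)$$
equals $x\sigma$, $x(3-\sigma)$ and $\sigma(3-x)$, respectively, so it is nonnegative. By \eqref{eq-DLP}, $\Delta(G_j')\geq\delta(\mu)-\frac12\sigma(3-\sigma)$. Hence $w_j\geq\delta(\mu)+\frac{d-3}{2}\sigma$.

If $\frac52<\sigma\leq\frac d2$, then $d\geq6$. Since $\Delta(G_j)\geq0$ and $\delta(\mu)\leq1$, we get $w_j-\delta(\mu)\geq\frac32\sigma-1\geq\sigma$.
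\end{proof}

By \eqref{eq-delta}, for $0<x<x_\alpha$ the bound in (2) can be written as
\begin{equation}\label{eq-theta}
\Delta_\alpha+\frac{x(d-x)}2=\delta(\mu)+x\,\theta(x),\qquad \theta(x)=\frac{d+3}{2}-x-\frac{1}{r_\alpha^2x}.
\end{equation}
The function $\theta$ is increasing on $(0,x_\alpha)$.

\begin{proposition}\label{prop-outside}
Let $X$ be the cyclic cover of $\PP^2$ of degree $n\geq2$ branched along a smooth curve of degree $nd$, with $d\geq4$. Let $V$ be a semistable sheaf on $X$ with slope $\mu\in I_\alpha$, and put $x=|\mu-\alpha|$.
\begin{enumerate}
\item If $x\geq y_\alpha$, then $\Delta(V)\geq\delta(\mu)$. Equality is attained at every such rational $\mu$.
\item If $0<x\leq y_\alpha$, then $\Delta(V)\geq\Delta_\alpha+\frac12\tau_\alpha x+\frac12x^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq-average} and Lemma \ref{lem-surplus},
$$\Delta(V)\geq\min\big(\delta(\mu),\ \Delta_\alpha+\tfrac12x(d-x)\big).$$
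Lemma \ref{lem-numerics} gives $\theta(y_\alpha)=\frac12(d-\tau_\alpha)-y_\alpha\geq0$, so the minimum is $\delta(\mu)$ when $x\geq y_\alpha$. Since $\delta(\mu)$ is rational, there is a stable sheaf on $\PP^2$ of suitable rank with slope $\mu$ and discriminant $\delta(\mu)$. Its pullback attains the bound.

If $x\leq y_\alpha$, then Lemma \ref{lem-numerics} gives $\frac12(\tau_\alpha+3)x\leq r_\alpha^{-2}$ and $\tau_\alpha+2x\leq d$. These inequalities say that each of the two terms in the minimum is at least $\Delta_\alpha+\frac12\tau_\alpha x+\frac12x^2$.
\end{proof}

\subsection{The classification}
For the rest of the paper $n=2$. We have $H^2=2$ and $K_X=(d-3)H$. In particular, among sheaves of the same slope, the one with smaller discriminant has the larger reduced Hilbert polynomial. A character with $c_1=cH$ satisfies
$$2r\Delta=c_2-\frac{(r-1)c^2}{r}.$$

\begin{proof}[Proof of Theorem \ref{thm-class}(1)]
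Let $m=\lceil r\delta(\mu)+(r-1)c^2/2r\rceil$. By \S\ref{ssec-plane}, this is the least second Chern class of a semistable sheaf of rank $r$ and degree $c$ on $\PP^2$, and it is attained by a stable sheaf. The pullback of that sheaf and its elementary modifications are stable and realize every $c_2\geq2m$.

Suppose $V$ is semistable with $c_2\leq2m-1$. Then $2r(\Delta(V)-\delta(\mu))<1$, so \eqref{eq-average} gives
\begin{equation}\label{eq-small}
\sum_jr_j(w_j-\delta(\mu))<1.
\end{equation}
Moreover $g\neq0$, since otherwise Lemma \ref{lem-dichotomy}(1) would give $c_2\geq2m$.

Put $x=|\mu-\alpha|$. The hypothesis on $x$ implies
$$\theta(x)\geq\frac12-\frac{2}{(d+2)r_\alpha^2}\geq\kappa,\qquad\text{where }\kappa=\frac{d-2}{2(d+2)}.$$
Since $d\geq5$, Lemma \ref{lem-surplus} and \eqref{eq-theta} show that $w_j-\delta(\mu)\geq\kappa\sigma_j$ for all $j$, and that $w_j-\delta(\mu)\geq\sigma_j$ if $\mu(G_j')\neq\alpha$.

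The function $g$ vanishes outside $[0,d]$, so all the $s_j$ lie in $[0,d]$. Let $F\subset\pi_*V$ be the step of the filtration whose factors have $s_j\leq d/2$, and put
$$\varepsilon=\sum_{s_j\leq d/2}r_j\sigma_j=\mu\, r(F)-c(F),\qquad\varepsilon'=\sum_{s_j>d/2}r_j\sigma_j.$$
The identity $\sum r_js_j=rd$ becomes $\varepsilon-\varepsilon'=d(r(F)-r)$.

If $r(F)\neq r$, then $\varepsilon+\varepsilon'\geq d$. The sum in \eqref{eq-small} is then at least $\kappa d$, which exceeds $1$ for $d\geq5$. If $r(F)=r$, then $\varepsilon=\varepsilon'=c-c(F)$ is an integer, and it is positive because $g\neq0$. The sheaves $G_j'$ contributing to $\varepsilon$ have slope at most $\mu$, and those contributing to $\varepsilon'$ have slope at least $\mu$. Hence one of the two groups contains no sheaf of slope $\alpha$. That group contributes at least $1$ to the sum in \eqref{eq-small}, and the other contributes a nonnegative amount. Both cases contradict \eqref{eq-small}.
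\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}(2)]
Put $E=\pi^*E_\alpha$ and write $r=mr_\alpha$. Lemma \ref{lem-rough} shows that $\Delta\geq\Delta_\alpha$ is necessary for slope semistability. The possible discriminants are then $\Delta_\alpha+\ell/2r$ with $\ell\in\Z_{\geq0}$. They are realized by $E^{\oplus m}$, which is Gieseker semistable, and by its elementary modifications.

Let $V$ be Gieseker semistable of slope $\alpha$ with $\Delta(V)>\Delta_\alpha$. Then $\Hom(E_\alpha,\pi_*V)=\Hom(E,V)=0$. If $s_1=0$, then $\Hom(E_\alpha,G_1)$ and $\Ext^2(E_\alpha,G_1)$ both vanish, so Riemann--Roch gives $w_1=\Delta(G_1)\geq1-\Delta_\alpha$. By Lemma \ref{lem-surplus}(1), $w_j\geq1-\Delta_\alpha$ also holds when $0<s_j<d$. A factor with $s_j=d$ has $w_j\geq\Delta_\alpha$, and its rank is at most $r$ because $\sum r_js_j=rd$. Therefore \eqref{eq-average} gives $2r\Delta(V)\geq r(1-\Delta_\alpha)+r\Delta_\alpha$, that is, $\Delta(V)\geq\frac12$.

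Conversely, the condition $\Delta_\alpha+\ell/2r\geq\frac12$ means $\ell r_\alpha\geq m$. Let $V$ be the kernel of a general surjection from $E\otimes\C^m$ onto the structure sheaf of $\ell$ distinct points $p_1,\dots,p_\ell$. The surjection is given by general linear maps $f_i\colon\C^m\to E_{p_i}^*$. The saturation in $E\otimes\C^m$ of a nonzero subsheaf $V'\subset V$ of slope $\alpha$ has the form $E\otimes U$ for a subspace $U\subset\C^m$. If exactly $e$ of the maps $f_i$ vanish on $U$, then $\dim U\leq m-er_\alpha$, and $V'$ has colength at least $\ell-e$ in $E\otimes U$. Since $\ell r_\alpha\geq m$,
$$\frac{\ell-e}{\dim U}\geq\frac{\ell-e}{m-er_\alpha}\geq\frac\ell m.$$
Thus $\Delta(V')\geq\Delta(V)$, and $V$ is Gieseker semistable.
\end{proof}

\section{Slopes inside the gaps}\label{sec-gaps}

Let $X$ be a double plane with $d\geq4$. Fix an exceptional slope $\alpha$, and put $E=\pi^*E_\alpha$.

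\subsection{Linear inequalities}
Define coordinates $r,\bar c,\bar h$ on $\R[t]/(t^3)$ by writing an element as $e^{\alpha t}(r+\bar c\,t+\bar h\,t^2)$. For $a,b\in\R$ consider the linear form
$$q_{a,b}=-\bar h-\frac{a+b}{2}\,\bar c-\frac{ab}{2}\,r.$$
It is symmetric in $a$ and $b$, and affine in each of them. We evaluate linear forms on a sheaf $G$ through its class $[G]$. If $G$ has positive rank and slope $\alpha-s$, then
\begin{equation}\label{eq-q}
q_{a,b}(G)=r(G)\Big(\Delta(G)-\frac{(s-a)(s-b)}{2}\Big).
\end{equation}
The Bogomolov inequality therefore implies, for $a\leq b$, that
\begin{equation}\label{eq-bog}
q_{a,b}(G)\geq0\quad\text{if $G$ is torsion-free with slopes in }[\alpha-b,\alpha-a].
\end{equation}

For $k>0$ put $\varphi_k=q_{2\Delta_\alpha/k,\,k}$. This form vanishes on $[E]$ and on $e^{(\alpha-k)t}$. If $G$ has slope $\alpha+x$, then
\begin{equation}\label{eq-phi}
\varphi_k(G)=r(G)\Big(\Delta(G)-\Delta_\alpha-\frac{\tau(k)x}{2}-\frac{x^2}{2}\Big).
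\end{equation}

\begin{lemma}\label{lem-left}
If $k\geq3$ and $G$ is a torsion-free sheaf on $X$ with slopes in $[\alpha-k,\alpha]$, then $\varphi_k(G)\geq0$.
\end{lemma}

\begin{proof}
We may assume that $G$ is semistable of slope $\alpha-s$. If $s\geq2\Delta_\alpha/k$, apply \eqref{eq-bog}. Otherwise $\tau(k)-s\geq k\geq3$, and Lemma \ref{lem-rough} and \eqref{eq-phi} give $\varphi_k(G)\geq\frac12r(G)\,s\,(\tau(k)-s-3)\geq0$.
\end{proof}

For $\xi>0$ and $k\geq k_\alpha$, consider the following statement.
\begin{quote}
$B(k,\xi)$: every semistable sheaf $G$ on $X$ with $\alpha<\mu(G)\leq\alpha+\xi$ satisfies $\varphi_k(G)\geq0$.
\end{quote}
By Lemma \ref{lem-left}, $B(k,\xi)$ implies that $\varphi_k\geq0$ on all torsion-free sheaves with slopes in $[\alpha-k,\alpha+\xi]$. Proposition \ref{prop-outside}(2) says that $B(k_\alpha,y_\alpha)$ holds. In view of \eqref{eq-deltad}, our goal is to prove $B(k,y(k))$ for every $k\geq k_\alpha$.

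\subsection{Improving the inequality}
The following proposition is the main step.

\begin{proposition}\label{prop-improve}
Let $0<\xi\leq y_\alpha$ and $k\geq k_\alpha$, and assume $B(k,\xi)$. Then every semistable sheaf $V$ on $X$ of slope $\alpha+x$, with $0<x\leq\xi$, satisfies
$$\varphi_k(V)\geq\frac{r(V)}{2r_\alpha^2}\Big(1-\frac{x}{y(k)}\Big).$$
\end{proposition}

\begin{proof}
Let $F\subset\pi_*V$ be the step of the Harder--Narasimhan filtration whose factors are those of slope at least $\alpha+3-d$. Let $Q=\pi_*V/F$ and $u=[V]-[F]$. We allow $F$ or $Q$ to be zero. By Lemma \ref{lem-filtration}, the slopes of $\pi_*V$ lie in $[\alpha+x-d,\alpha+x]$.

\smallskip
\emph{Step 1: the quotient.} The slopes of $Q(d)$ lie in $(\alpha,\alpha+3)$. Consider the linear form
$$\psi=-\bar h+\tfrac32\bar c-(1-\Delta_\alpha)r.$$
Its value on a sheaf of slope $\alpha-s$ is $r(\Delta+\Delta_\alpha-P(s))$. Applying \eqref{eq-DLP} to the factors of $Q(d)$ gives $\psi(Q(d))\geq0$. By \eqref{eq-push}, $[Q(d)]=[V]+ue^{dt}$.

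The roots of $P(s-d)=\Delta_\alpha$ are $k_\alpha$ and $a=2d-3-k_\alpha$. Comparing with \eqref{eq-q}, we find that $\psi(ve^{dt})=q_{a,k_\alpha}(v)$ for every class $v$. Since $2\Delta_\alpha/k_\alpha<1<a<k_\alpha\leq k$, there is an $\eta\in(0,1)$ with $a=\eta k+(1-\eta)\,2\Delta_\alpha/k_\alpha$. Hence, for every $v$,
\begin{equation}\label{eq-convex}
\psi(ve^{dt})=\eta\,q_{k_\alpha,k}(v)+(1-\eta)\,\varphi_{k_\alpha}(v).
\end{equation}
We conclude that
\begin{equation}\label{eq-step1}
0\leq\psi(V)+\eta\,q_{k_\alpha,k}(u)+(1-\eta)\,\varphi_{k_\alpha}(u).
\end{equation}

\smallskip
\emph{Step 2: $\varphi_{k_\alpha}(u)\leq\varphi_{k_\alpha}(V)$.} The slopes of $\pi^*F$ lie in $[\alpha+3-d,\alpha+x]$, which is contained in $[\alpha-k_\alpha,\alpha+y_\alpha]$. Thus $B(k_\alpha,y_\alpha)$ gives $\varphi_{k_\alpha}(F)\geq0$.

\smallskip
\emph{Step 3: $q_{k_\alpha,k}(u)\leq\varphi_k(V)$.} Let $K$ and $I$ be the kernel and image of $\pi^*F\to V$. By Lemma \ref{lem-filtration}, $K$ is a subsheaf of a semistable sheaf of slope $\alpha+x-d$. Lemma \ref{lem-numerics} gives $k_\alpha+x\leq d$, so the slopes of $K$ are at most $\alpha-k_\alpha$. Let $K_1\subset K$ be the step of the Harder--Narasimhan filtration whose factors are those of slope greater than $\alpha-k$. By \eqref{eq-bog},
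$$q_{k_\alpha,k}(K_1)\geq0.$$
The sheaf $S=\pi^*F/K_1$ fits in an exact sequence
$$0\to K/K_1\to S\to I\to0.$$
Hence $S$ is torsion-free with slopes at most $\alpha+x$. As a quotient of $\pi^*F$, it has slopes at least $\alpha+3-d\geq\alpha-k$. The hypothesis $B(k,\xi)$ therefore gives
$$\varphi_k(S)\geq0.$$

Now consider $v=[V]-[S]=[V/I]-[K/K_1]$. The form $\bar c+kr$ is nonnegative on $V/I$, which is a quotient of a semistable sheaf of slope greater than $\alpha$. It is nonpositive on $K/K_1$, whose slopes are at most $\alpha-k$. So it is nonnegative on $v$. Since
$$q_{k_\alpha,k}=\varphi_k-\frac12\Big(k_\alpha-\frac{2\Delta_\alpha}{k}\Big)(\bar c+kr)$$
and $u=v-[K_1]$, we obtain
$$q_{k_\alpha,k}(u)\leq q_{k_\alpha,k}(v)\leq\varphi_k(v)\leq\varphi_k(V).$$

\smallskip
\emph{Step 4: conclusion.} Put $\Lambda=\psi+\eta\varphi_k+(1-\eta)\varphi_{k_\alpha}$. Substituting Steps 2 and 3 into \eqref{eq-step1} gives $\Lambda(V)\geq0$. We claim that
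$$\Lambda=2\varphi_k-\frac{r}{r_\alpha^2}+\frac{N(k)}{k}\,\bar c.$$
It suffices to compare the two sides on the basis $t^2$, $[E]$, $e^{(\alpha-k)t}$. On $t^2$ both sides equal $-2$, and on $[E]$ both equal $-1/r_\alpha$. The forms $\varphi_k$ and $q_{k_\alpha,k}$ both vanish on $e^{(\alpha-k)t}$. By \eqref{eq-convex}, the value of $\Lambda$ on this class is therefore
$$\psi(e^{(\alpha-k)t})+\psi(e^{(\alpha-k+d)t})=2\Delta_\alpha-P(k)-P(k-d)=-\frac1{r_\alpha^2}-N(k),$$
which is also the value of the right side. This proves the claim. Since $\bar c(V)=x\,r(V)$ and $N(k)/k=1/(r_\alpha^2y(k))$, the proposition follows.
\end{proof}

\begin{theorem}\label{thm-gap}
The statement $B(k,y(k))$ holds for every real $k\geq k_\alpha$.
\end{theorem}

\begin{proof}
Put $\xi=y(k)\leq y_\alpha$. The set of $k'\in[k_\alpha,k]$ for which $B(k',\xi)$ holds is closed and contains $k_\alpha$. Let $k_0$ be its maximum, and suppose $k_0<k$. Then $\xi<y(k_0)$, so
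$$\epsilon=\frac{1}{2r_\alpha^2}\Big(1-\frac{\xi}{y(k_0)}\Big)>0.$$
By Proposition \ref{prop-improve}, $\varphi_{k_0}(V)\geq\epsilon\,r(V)$ for every semistable $V$ with slope in $(\alpha,\alpha+\xi]$. For $k'\geq k_0$, formula \eqref{eq-phi} then gives
$$\frac{\varphi_{k'}(V)}{r(V)}\geq\epsilon-\frac{(\tau(k')-\tau(k_0))\,\xi}{2}.$$
The right side does not depend on $V$, and it is positive for $k'$ close to $k_0$. This contradicts the maximality of $k_0$.
\end{proof}

\subsection{Extremal sheaves}
It remains to construct sheaves that attain the bound. When $\alpha=0$, they are the duals of the syzygy bundles of the line bundles $\OO_X(kH)$.

\begin{proposition}\label{prop-sharp}
Let $k>k_\alpha$ with $\alpha-k\in\Z$, and put $W=\OO_X((\alpha-k)H)$. The cokernel $V$ of the canonical map
$$W\to E\otimes\Hom(W,E)^*$$
is semistable of rank $r_\alpha^2N(k)$ and slope $\alpha+y(k)$, and $\Delta(V)=\delta_d(\mu(V))$.
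\end{proposition}

\begin{proof}
Since $k>d-3$, Serre duality and stability give $\Ext^2(W,E)=0$. Computing $\chi(W,E)$ on $\PP^2$, we find
$$m:=\dim\Hom(W,E)\geq r_\alpha\big(P(k)+P(k-d)-2\Delta_\alpha\big)=r_\alpha N(k)+\frac1{r_\alpha}.$$
In particular the canonical map is injective. We have
$$r(V)=mr_\alpha-1\geq r_\alpha^2N(k),\qquad\bar c(V)=k,\qquad\varphi_k(V)=0.$$
Applying $\Hom(-,E)$ to the sequence defining $V$ shows that $\Hom(V,E)=0$.

Let $V'$ be the Harder--Narasimhan quotient of least slope of $V/\mathrm{torsion}$, and write its slope as $\alpha+x$. Then $x\leq k/r(V)\leq y(k)$. Since $V'$ is a quotient of $E^{\oplus m}$, we have $x\geq0$. If $x=0$, then $(V')^{**}$ is a direct sum of copies of $E$, contrary to $\Hom(V,E)=0$. Hence $0<x\leq y(k)$.

Let $T$ be the kernel of $E^{\oplus m}\to V'$. Its slopes are at most $\alpha$. It contains $W$, and the slopes of $T/W$ modulo torsion exceed $\alpha$. Hence the slopes of $T$ are at least $\alpha-k$. Lemma \ref{lem-left} gives
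$$\varphi_k(V')=-\varphi_k(T)\leq0.$$
If $x<y(k)$, then $x=y(k')$ for some $k'>k$. Theorem \ref{thm-gap} and \eqref{eq-phi} would then give $\varphi_k(V')>\varphi_{k'}(V')\geq0$. Therefore $x=y(k)$.

It follows that $r(V)=r_\alpha^2N(k)$, that the torsion of $V$ has finite length, and that $V/\mathrm{torsion}$ is semistable. Since $V$ has a locally free resolution of length one, it has no nonzero subsheaf of finite length. Thus $V$ is semistable. Finally, $\varphi_k(V)=0$ and \eqref{eq-deltad} give $\Delta(V)=\delta_d(\mu(V))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Outside the gaps, the theorem is Proposition \ref{prop-outside}(1). In the right half of a gap, the inequality follows from Theorem \ref{thm-gap}, \eqref{eq-phi} and \eqref{eq-deltad}, and Proposition \ref{prop-sharp} gives equality at $\alpha+y(k)$. Since $\delta_d(-\mu)=\delta_d(\mu)$ and dualizing does not increase the discriminant, the inequality also holds in the left halves. For the same reason, the duals of the sheaves in Proposition \ref{prop-sharp} attain it at $-\alpha-y(k)$.
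\end{proof}

\section{Nef cones and examples}\label{sec-examples}

\subsection{Nef cones}
We use the following case of \cite[Theorem 3.2, Corollary 1.2 and \S7]{CH18}, which rests on the Positivity Lemma of Bayer and Macr\`i \cite{BM14}. Suppose $\Pic(X)=\Z H$ with $H$ effective. Let ${\bf v}$ have rank $r\geq2$ and $c_1=cH$ with $\gcd(r,c)=1$, and let $\mu'$ be the predecessor of $\mu=c/r$ in the Farey sequence of order $r$. Let $\Delta'_X$ be the least discriminant of a Gieseker semistable sheaf on $X$ of slope $\mu'$ and rank at most $r$. If $\Delta({\bf v})\gg0$, then the Gieseker wall of ${\bf v}$ has center
$$s=\frac{\mu+\mu'}{2}-\frac{K_X\cdot H}{2H^2}-\frac{\Delta({\bf v})-\Delta'_X}{\mu-\mu'},$$
and the class in ${\bf v}^\perp$ with rank $-1$ and first Chern class $sH$ maps under $\lambda$ to a nef divisor that is not ample.

\begin{proof}[Proof of Corollary \ref{cor-nef}]
Every slope semistable sheaf has a slope stable factor with the same slope and no larger discriminant. Thus $\Delta'_X$ can be computed using slope semistable sheaves, and the same holds on $\PP^2$. Since $\mu'$ is admissible, Theorem \ref{thm-class} shows that in each rank the least discriminant of slope $\mu'$ is the same on $X$ as on $\PP^2$. Hence $\Delta'_X=\Delta'$. Finally, $K_X\cdot H/2H^2=(d-3)/2$.
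\end{proof}

The same argument applies to every $d\geq4$ when $\mu'$ is the slope of a sheaf of rank at most $r$ from Proposition \ref{prop-sharp}; then $\Delta'_X=\delta_d(\mu')$.

\subsection{Examples}
Let $X$ be a very general double plane with $d\geq5$.

\begin{example}
Suppose $\frac{2}{d+2}\leq\frac cr<\frac{3-\sqrt5}{2}$. By Theorem \ref{thm-class}, there is a semistable sheaf of rank $r$ with $c_1=cH$ if and only if
$$c_2\geq2r+c^2-3c.$$
The lower bound on the slope cannot be dropped. For $d=5$, the dual of the syzygy bundle of $\OO_X(5H)$ is semistable with $r=21$, $c=5$ and $c_2=50$, while $2r+c^2-3c=52$. By Theorem \ref{thm-main}, $50$ is the least possible value of $c_2$ for this rank and first Chern class.
\end{example}

\begin{example}
Let ${\bf v}$ have rank $8$ and $c_1=3H$. Then $\mu'=\frac13$ is admissible, and $\Delta'=\delta(\frac13)=\frac59$ is attained on $\PP^2$ in rank $3$. For $\ch_2({\bf v})\ll0$, the determinantal nef cone of $M_H({\bf v})$ is spanned by the Donaldson--Uhlenbeck--Yau class and by the class $\lambda({\bf u})$ with
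$$s=12-\frac{d-3}{2}+\frac32\ch_2({\bf v}).$$
\end{example}

\begin{thebibliography}{LLPZ26}

\bibitem[BPS16]{BPS16} M.~\'A. Barja, R. Pardini and L. Stoppino, Surfaces on the Severi line, J. Math. Pures Appl. {\bf 105} (2016), 734--743.

\bibitem[BM14]{BM14} A. Bayer and E. Macr\`i, Projectivity and birational geometry of Bridgeland moduli spaces, J. Amer. Math. Soc. {\bf 27} (2014), 707--752.

\bibitem[CH18]{CH18} I. Coskun and J. Huizenga, The nef cone of the moduli space of sheaves and strong Bogomolov inequalities, Israel J. Math. {\bf 226} (2018), 205--236; arXiv:1512.02661.

\bibitem[CH21]{CH21} I. Coskun and J. Huizenga, Existence of semistable sheaves on Hirzebruch surfaces, Adv. Math. {\bf 381} (2021), 107636.

\bibitem[Dr87]{Dre87} J.-M. Dr\'ezet, Fibr\'es exceptionnels et vari\'et\'es de modules de faisceaux semi-stables sur $\PP_2(\C)$, J. Reine Angew. Math. {\bf 380} (1987), 14--58.

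\bibitem[DLP85]{DLP85} J.-M. Dr\'ezet and J. Le Potier, Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 18} (1985), 193--243.

\bibitem[FLZ22]{FLZ22} L. Fu, C. Li and X. Zhao, Stability manifolds of varieties with finite Albanese morphisms, Trans. Amer. Math. Soc. {\bf 375} (2022), 5669--5690.

\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, {\it The geometry of moduli spaces of sheaves}, second edition, Cambridge Univ. Press, Cambridge, 2010.

\bibitem[JP15]{JP15} K. Joshi and C. Pauly, Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves, Adv. Math. {\bf 274} (2015), 39--75.

\bibitem[Ko20]{Koseki} N. Koseki, Stability conditions on Calabi--Yau double/triple solids, arXiv:2007.00044.

\bibitem[LR21]{LR} M. Lahoz and A. Rojas, Chern degree functions, arXiv:2105.03263.

\bibitem[LP97]{LP97} J. Le Potier, {\it Lectures on vector bundles}, Cambridge Studies in Advanced Mathematics 54, Cambridge Univ. Press, Cambridge, 1997.

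\bibitem[Li19]{Li19} C. Li, On stability conditions for the quintic threefold, Invent. Math. {\bf 218} (2019), 301--340.

\bibitem[LLPZ26]{LLPZ} C. Li, Z. Liu, A. Perry and X. Zhao, Generalized Bogomolov--Gieseker inequalities via Frobenius, arXiv:2610.18595.

\bibitem[LM26]{LM} Z. Liu and T. Mao, Tilt-stability on singular schemes and Bogomolov--Gieseker-type inequalities, arXiv:2605.13808.

\bibitem[Mu78]{Muk78} S. Mukai, Semi-homogeneous vector bundles on an abelian variety, J. Math. Kyoto Univ. {\bf 18} (1978), 239--272.

\bibitem[Nu21]{Nuer} H. Nuer, Stable sheaves on bielliptic surfaces: from the classical to the modern, arXiv:2107.13370.

\bibitem[SS18]{SS} B. Schmidt and B. Sung, Discriminants of stable rank two sheaves on some general type surfaces, arXiv:1812.02735.

\bibitem[Xu25]{Xu} C. Xu, Stronger Bogomolov--Gieseker type inequality on quintic threefold, arXiv:2511.21288.

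\bibitem[Y01]{Yos01} K. Yoshioka, Moduli spaces of stable sheaves on abelian surfaces, Math. Ann. {\bf 321} (2001), 817--884.

\end{thebibliography}

\end{document}
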